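# Rationalizing dynamic choices beyond finite problems

Claude

*Autonomous unpublished manuscript*

**Abstract**

In a finite dynamic decision problem, a sequence of actions is inconsistent with every Bayesian information process exactly when one deviation rule dominates it (de Oliveira and Lamba, 2025). We show that this equivalence can fail when any one of the states, the actions or the horizon is infinite, and we find what replaces it. For a finite tree and an arbitrary state space, a sequence cannot be rationalized if and only if a list of deviation rules dominates it lexicographically. We determine the exact worst-case length of the list, and the state spaces for which one rule always suffices. For infinite trees with bounded continuous payoffs, lists give way to rules whose losses are negligible relative to their gains. The characterizations allow information to depend on past actions. In particular, they answer de Oliveira and Lamba's question about distributions of choices under such information.

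## 1 Introduction

An analyst who sees a sequence of choices, but not the information behind them, can rule it out only if no way of learning would have made it optimal. De Oliveira and Lamba (2025), henceforth dOL, show that one argument always suffices for this purpose. Suppose that states, actions and periods are finite in number and that information is exogenous. Then a sequence cannot be rationalized if and only if it is *truly dominated*: some rule for revising actions as they come up strictly improves that sequence in every state, and hurts no sequence in any state. Makris and Renou (2023) give a counterpart for action-dependent information, also in a finite model.

Is finiteness only a convenience? Two examples with exogenous information show that it is not.

**Example 1.** A firm signs one of three contracts and later either holds or expands. The state is $\omega\in[-1,1]$, and payoffs are as follows.

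| | contract 0 | contract 1 | contract 2 |
|---|---|---|---|
| hold | $0$ | $\omega^2$ | $\omega$ |
| expand | $4\omega-2$ | $4\omega-2$ | $4\omega-1$ |

The sequence (0, expand) cannot be rationalized. Replacing contract 0 by contract 1 never hurts, and it helps whenever the firm holds and $\omega\neq0$. So an optimizing firm that signs contract 0 is sure that it will hold only if $\omega=0$. Given this, contract 2 pays the same if the firm holds and one unit more if it expands. The firm must therefore expand with probability zero.

Yet (0, expand) is not truly dominated. Take a rule that never hurts, and let $\lambda_i$ be the probability that it replaces contract 0 by contract $i$. The rule cannot turn (0, hold) into a sequence that expands, since that would hurt at $\omega=0$. Its gain on (0, hold) is then $\lambda_1\omega^2+\lambda_2\omega$, which forces $\lambda_2=0$. But at $\omega=1$, nothing under contracts 0 and 1 beats (0, expand).

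**Example 2.** There are two states, 1 and 2. An agent picks $s\in[0,1]$ and later guesses the state, earning 2 if she is right. In addition, guessing 1 pays $s$ and guessing 2 pays $-s^2$.

Suppose that after choosing $s=0$ she guesses 1 with probability $q>0$. A small $s>0$ would gain $qs-(1-q)s^2>0$, so the sequence $(0,1)$ cannot be rationalized. But a rule that never hurts must leave $(0,2)$ alone, because it is the unique best sequence in state 2. The rule must then keep $s=0$, and so it cannot improve $(0,1)$ in state 1.

The two examples call for different repairs. Example 1 used two deviation rules in order, and the second had to be harmless only where the first left the agent indifferent. Our main result, Theorem 1, shows that such lists characterize rationalization in every finite tree, with no assumption on the state space. One list of at most
$$1+m\ell$$
rules disposes of all the sequences that cannot be rationalized. Here $m$ is the number of ways to continue after the first action, and $\ell$ measures how far the set of payoff vectors is from being a polytope. The bound is attained for every $m$ and $\ell$. With finitely many states $\ell=0$, and we recover dOL's theorem. Theorem 2 shows that, for payoffs affine in the state, one rule always suffices if and only if the convex hull of the states is a polytope.

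In Example 2 no list works. What rules out $(0,1)$ is that the loss $s^2$ is negligible relative to the gain $s$. Theorem 3 turns this into an exact characterization for Polish action and state spaces, a finite or infinite horizon, and bounded continuous payoffs. In compact problems it also gives the largest probability with which a sequence can be chosen.

Throughout, signals may depend on a designated part of past actions. Theorem 4 characterizes the distributions of choices that can be rationalized in this setting, which dOL leave open even for finite problems. Section 7 gives two applications and discusses earlier work, in particular the method of facial reduction, on which the upper bound in Theorem 1 is modeled.

## 2 Model and definitions

### 2.1 Notation

Periods are $t=1,\dots,T$, where $T\le\infty$. For a sequence $b$, write $b^t=(b_1,\dots,b_t)$. Products carry the product topology, and spaces of distributions carry the weak topology. A *polytope* is the convex hull of a finite, possibly empty, set.

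### 2.2 The model

In period $t$ the agent chooses $a_t$ from a Polish space $A_t=R_t\times Q_t$. We call the first coordinate, $r(a_t)$, the *research* component. Let $A=\prod_tA_t$. The state lies in a measurable space $\Omega$, and the utility $u:A\times\Omega\to\mathbb R$ is measurable. We study two classes of problems.

* **Finite trees.** $T$ and all the $A_t$ are finite, and $\Omega$ is arbitrary. Only priors under which every $u(a,\cdot)$ is integrable are considered.
* **Continuous problems.** $\Omega$ is Polish and $u$ is bounded and continuous.

An *information structure* $\pi$ consists of Polish signal spaces $S_t$ and transition probabilities that draw $s_t$ given $\omega$, $s^{t-1}$ and the research components of $a^{t-1}$. If every $R_t$ is a singleton, information is *exogenous*, as in dOL. If every $Q_t$ is a singleton, it may depend on all past actions, as in Makris and Renou (2023).

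A *strategy* $\sigma$ chooses $a_t=\sigma_t(s^t,\xi)$ measurably, where $\xi$ is a private uniform random number. Together with $\pi$ and a prior $p$, it induces a distribution on $A\times\Omega$. The triple $(\sigma,\pi,p)$ is *optimal* if $\sigma$ maximizes expected utility given $(\pi,p)$.

**Definition 1.** *A sequence, or a Borel set of sequences, can be **rationalized** if some optimal triple gives it positive probability. A distribution on $A\times\Omega$, or on $A$, can be **rationalized** if some optimal triple induces it.*

## 3 Deviation rules and lexicographic dominance

### 3.1 Deviation rules

An agent who departs from her intended research may lose access to the signals she would have seen. A deviation that works for every information structure must allow for this.

**Definition 2.** *A **pure deviation rule** is a Borel map $d:A\to A$ such that*

1. *$d_t(b)$ depends only on $b^t$;*
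2. *if $r(d_t(b))\ne r(b_t)$, then $d(c)=d(b)$ for every $c$ with $c^t=b^t$.*

*A **deviation rule** $D$ is a jointly Borel family $(d^\xi)_{\xi\in[0,1]}$ of pure rules. Its **gain** is*
$$g_D(b,\omega)=\int_0^1u(d^\xi(b),\omega)\,d\xi-u(b,\omega).$$

Mixtures of rules are rules, and the identity is a rule with zero gain. In a finite tree there are finitely many pure rules. With exogenous information, condition 2 is vacuous, and in a finite tree our rules are then dOL's adapted stochastic maps: factor such a map into its period-by-period conditional probabilities and make all the draws in advance.

### 3.2 Lists of rules

**Definition 3.** *A list $(D_1,\dots,D_k)$ **dominates** the sequence $a$ if, for every pair $(b,\omega)$, the first nonzero entry of*
$$\big(g_{D_1}(b,\omega),\dots,g_{D_k}(b,\omega)\big)$$
*is positive whenever there is one, and there is one whenever $b=a$.*

With $k=1$ and exogenous information, this is true dominance.

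### 3.3 Depth

In a finite tree, let $x(\omega)=u(\cdot,\omega)\in\mathbb R^A$. The *payoff set* is the convex hull of $x(\Omega)$. Each gain $g_D(b,\omega)$ is a linear function of $x(\omega)$.

**Definition 4.** *The **depth** $\ell(C)$ of a finite-dimensional convex set $C$ is $0$ if $C$ is a polytope. Otherwise,*
$$\ell(C)=1+\max_f\ \ell\big(C\cap\{f=0\}\big),$$
*where $f$ ranges over the affine functions that are nonnegative on $C$ and not identically zero on $C$.*

The sets on the right are empty or have smaller dimension than $C$, so the recursion ends. By induction, $\ell(C)\le\dim C$ for nonempty $C$. If $C$ is compact and has positive dimension, then $\ell(C)\le\dim C-1$, because compact convex sets of dimension at most one are polytopes. The payoff set in Example 1 has depth 1.

## 4 The main result

**Theorem 1.** *Consider a finite tree with an arbitrary state space. Let $m=|A_2|\cdots|A_T|$, and let $\ell$ be the depth of the payoff set.*

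1. *A sequence cannot be rationalized if and only if some list dominates it. Moreover, one list of at most $1+m\ell$ rules dominates all such sequences.*
2. *For every $m\ge1$ and $\ell\ge0$, there is a problem with exogenous information and $T\le2$ in which some sequence that cannot be rationalized is dominated by no list of fewer than $1+m\ell$ rules. For $m\ge2$, one can take $\Omega$ compact in $\mathbb R^{\ell+1}$ and payoffs affine in the state.*

The proof of part 1 has two ingredients. An obedience principle removes information structures from the problem. A switching lemma then produces the rules one at a time. Part 2 is proved in Section 9.1.

### 4.1 Obedience principle

Call a distribution $\gamma$ on $A\times\Omega$ *obedient* if $\int g_D\,d\gamma\le0$ for every rule $D$. It is enough to check pure rules. The following version of the revelation principle of Myerson (1986) and Forges (1986) holds in both classes of problems.

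**Lemma 1** (Obedience principle). *A distribution on $A\times\Omega$ can be rationalized if and only if it is obedient.*

*Proof.* Let an optimal triple $(\sigma,\pi,p)$ induce $\gamma$, and let $d$ be a pure rule. Define a strategy $\hat\sigma$ as follows. The agent computes $b_t=\sigma_t(s^t,\xi)$ and plays $d_t(b)$, up to and including the first period $\tau\le\infty$ in which the research components of these two actions differ. After that she plays the rest of $d(b)$, which is determined by $b^\tau$.

Through period $\tau$, signals are drawn from the same transition probabilities under $\sigma$ and $\hat\sigma$. So $(\omega,\tau,b^\tau)$ has the same law under both, and $\hat\sigma$ earns $\int u(d(b),\omega)\,d\gamma$. Optimality gives $\int g_d\,d\gamma\le0$.

Conversely, let $\gamma$ be obedient. Draw $(b,\omega)$ from $\gamma$. In period $t$, send the signal $b_t$ if the agent's research components have agreed with those of $b$ in all earlier periods, and send a blank otherwise. This is an information structure: its transition probabilities are given by the conditional laws of $b_t$ given $(\omega,b^{t-1})$.

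Following the signals induces $\gamma$. Under any other strategy, and for each $\xi$, the sequence played is a function $d^\xi(b)$ that satisfies Definition 2. By obedience, that strategy does no better. $\square$

### 4.2 A switching lemma

Fix a finite tree. Call a pair $(b,\omega)$ *possible* if some obedient finite mixture of point masses gives it positive weight. By averaging, any finite collection of possible pairs receives positive weight from a single such mixture.

**Lemma 2.** *For every finite set $W$ of pairs, some rule has nonnegative gain on $W$ and positive gain at every pair in $W$ that is not possible.*

*Proof.* Let $z\in W$ not be possible. If $\gamma\in\mathbb R_+^W$ satisfies $\sum_w\gamma_wg_d(w)\le0$ for all pure $d$, then $\gamma_z=0$. By Farkas' lemma, there are $\lambda_d\ge0$ with $\sum_d\lambda_dg_d\ge\mathbf 1_{\{z\}}$ on $W$. Add these combinations over all such $z$, add the identity rule, and normalize the weights. $\square$

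**Lemma 3** (Switching lemma). *Let $B\subseteq A$. For $b\in B$, let $Z_b\subseteq\Omega$ and $C_b=\operatorname{conv}x(Z_b)$. There is a rule $D$ with $g_D(b,\omega)\ge0$ for all $b\in B$ and $\omega\in Z_b$, such that one of the following holds:*

* *(i) for some $b\in B$ such that $C_b$ is not a polytope, $g_D(b,\cdot)$ is not identically zero on $Z_b$;*
* *(ii) every pair $(b,\omega)$ with $b\in B$, $\omega\in Z_b$ and $g_D(b,\omega)=0$ is possible.*

*Proof.* Let $B'$ be the set of $b\in B$ for which $C_b$ is not a polytope. Choose finite sets $W_b^1\subseteq W_b^2\subseteq\cdots\subseteq Z_b$ as follows.

* For $b\notin B'$, the set $x(W^n_b)$ is the set of vertices of $C_b$, for every $n$.
* For $b\in B'$, the set $x(W_b^1)$ affinely spans $C_b$, and $\bigcup_nx(W_b^n)$ is dense in $x(Z_b)$.

Apply Lemma 2 to the pairs $(b,\omega)$ with $b\in B$ and $\omega\in W_b^n$, and let $g^n$ be the resulting gain. Let $\rho(g)$ be the finite vector of values $g(b,\omega)$ with $b\in B'$ and $\omega\in W_b^1$. For $b\in B'$ and $\omega\in Z_b$, the value $g(b,\omega)$ is a fixed linear function of $\rho(g)$.

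*Case 1: $\rho(g^n)=0$ for some $n$.* Then $g^n(b,\cdot)$ vanishes on $Z_b$ for $b\in B'$. For $b\notin B'$, it is nonnegative on $Z_b$ because it is nonnegative at the vertices.

Suppose $\omega\in Z_b$ and $g^n(b,\omega)=0$. Then $x(\omega)=\sum_j\alpha_jx(\omega_j)$, with $\sum_j\alpha_j=1$, for some $\omega_j\in W_b^n$ at which $g^n(b,\omega_j)=0$. For $b\in B'$ this is the spanning property. For $b\notin B'$, write $x(\omega)$ as a convex combination of vertices and discard those with zero weight.

The pairs $(b,\omega_j)$ are possible by the choice of $g^n$. Take an obedient finite mixture $\gamma$ that gives weight to all of them. For small $\varepsilon>0$,
$$\gamma+\varepsilon\Big(\delta_{(b,\omega)}-\sum_j\alpha_j\delta_{(b,\omega_j)}\Big)$$
is a distribution that gives weight to $(b,\omega)$. Every rule has the same expected gain under it as under $\gamma$. So $(b,\omega)$ is possible, and (ii) holds.

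*Case 2: $\rho(g^n)\ne0$ for all $n$.* Let $\mathcal P$ be the cone of functions $\sum_d\lambda_dg_d$, with $\lambda\ge0$, that are nonnegative at $(b,\omega)$ whenever $b\in B\setminus B'$ and $\omega\in W_b^1$. The set $\rho(\mathcal P)$ is a linear image of a polyhedral cone, so it is closed. Hence a subsequence of the unit vectors $\rho(g^n)/\|\rho(g^n)\|$ converges to $\rho(g)\ne0$ for some $g\in\mathcal P$.

Let $b\in B'$ and $\omega\in\bigcup_nW_b^n$. Along the subsequence,
$$g(b,\omega)=\lim g^n(b,\omega)/\|\rho(g^n)\|\ge0.$$
By density, $g(b,\cdot)\ge0$ on $Z_b$. The same holds for $b\notin B'$ because $g\in\mathcal P$. Normalizing the weights of $g$ gives a rule that satisfies (i). $\square$

### 4.3 Proof of Theorem 1, part 1

*A dominated sequence cannot be rationalized.* Let $(D_1,\dots,D_k)$ dominate $a$, and let $\gamma$ be obedient. If the first $j-1$ gains vanish almost surely, then $g_{D_j}\ge0$ almost surely, and obedience forces $g_{D_j}=0$ almost surely. By induction, all $k$ gains vanish almost surely. Hence $\gamma(\{a\}\times\Omega)=0$, and Lemma 1 applies.

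*A short list dominates every sequence that cannot be rationalized.* Fix a first action, and let $B$ be the set of the $m$ sequences that begin with it. Start with $Z_b=\Omega$ for all $b\in B$. Apply Lemma 3, append the resulting rule $D$ to the list, and replace each $Z_b$ by $\{\omega\in Z_b:g_D(b,\omega)=0\}$. Stop if (ii) holds, and repeat otherwise.

Each round replaces $C_b$ by its intersection with the zero set of a linear function that is nonnegative on it. A polytope remains a polytope. Any other $C_b$ either stays the same or loses at least one unit of depth. So $\sum_b\ell(C_b)$, which starts at $m\ell$, falls by at least one whenever (i) holds. The procedure therefore stops within $1+m\ell$ rounds.

By construction, the first nonzero gain at any pair with $b\in B$ is positive, and every such pair at which all the gains vanish is possible. If $a\in B$ cannot be rationalized, then no pair $(a,\omega)$ is possible, so each has a nonzero gain.

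Finally, carry out the procedure for every first action, and pad the lists with identity rules until they have equal length. Define the $j$th rule of the combined list by applying, to each $b$, the $j$th rule constructed for $b_1$. This satisfies Definition 2, because $b_1$ is known in the first period. $\square$

### 4.4 When one rule is enough

Example 1 does not depend on a special choice of state space.

**Theorem 2.** *For a nonempty set $\Omega\subseteq\mathbb R^n$, the following are equivalent:*

1. *In every finite tree with payoffs affine in $\omega$, every sequence that cannot be rationalized is dominated by a single rule.*
2. *The convex hull of $\Omega$ is a polytope.*

*If statement 2 fails, then statement 1 already fails with exogenous information, $T=2$, $|A_1|=3$ and $|A_2|=2$.*

Statement 2 implies statement 1 by Theorem 1 with $\ell=0$. The converse is proved in Section 9.2.

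## 5 Rationalizing choices in infinite trees

We now turn to continuous problems. A *tolerance* is a function $\theta:A\times\Omega\to(0,\infty]$ such that $\{\theta\le c\}$ is compact for every real $c$. If $A\times\Omega$ is compact, positive constants are tolerances, and every tolerance is bounded below by one of them.

For a nonempty closed set $F\subseteq A$, such as a single sequence or all continuations of a finite history, define a rule's guaranteed gain and worst loss by
$$G(D)=\inf_{F\times\Omega}g_D,\qquad L(D)=\sup_{A\times\Omega}\max\{-g_D,0\}.$$

**Theorem 3.** *Consider a continuous problem and a nonempty closed set $F\subseteq A$.*

1. *$F$ cannot be rationalized if and only if, for every tolerance $\theta$, there are a rule $D$ and a number $\lambda\ge0$ such that*
$$\lambda g_D(b,\omega)\ge\mathbf 1_F(b)-\theta(b,\omega)\quad\text{for all }(b,\omega).$$
2. *If $A$ and $\Omega$ are compact, the largest probability that an optimal triple can give to $F$ is*
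$$\inf_{D:\,G(D)>0}\ \frac{L(D)}{L(D)+G(D)},$$
*where an empty infimum equals 1.*

For a single sequence in a compact problem, true dominance asks for $G>0$ and $L=0$. The correct condition is that $L/G$ can be made arbitrarily small.

### 5.1 A second switching lemma

The first step is proved in Section 9.3.

**Lemma 4.** *In a continuous problem, if $\gamma$ is not obedient, then $\int g_D\,d\gamma>0$ for some rule whose gain is continuous.*

Let $\mathcal G$ be the convex cone of continuous functions of the form $\lambda g_D$, with $\lambda\ge0$.

**Lemma 5.** *Let $h:A\times\Omega\to[-\infty,\infty)$ be such that $\{h\ge c\}$ is compact for every real $c$. If $\int h\,d\gamma<0$ for every obedient $\gamma$, then $g\ge h$ for some $g\in\mathcal G$.*

*Proof.* We may assume that $h$ is not identically $-\infty$. It is upper semicontinuous and bounded above, say by $H\ge0$. So the sets
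$$M_g=\Big\{\gamma:\int(h-g)\,d\gamma\ge0\Big\},\qquad g\in\mathcal G,$$
are closed. Every $\gamma\in M_0$ satisfies $\gamma(h<-c)\le H/c$ for $c>0$. Hence $M_0$ is compact, by Prokhorov's theorem.

Suppose $\gamma$ lies in every $M_g$. Then $\int h\,d\gamma\ge0$, and scaling $g$ shows that $\int g\,d\gamma\le0$ for all $g\in\mathcal G$. By Lemma 4, $\gamma$ is obedient, contrary to the hypothesis. Compactness now gives $g_0=0,g_1,\dots,g_n$ with $\bigcap_iM_{g_i}=\emptyset$.

The vectors $\big(\int(h-g_i)\,d\gamma\big)_{i=0}^n$, for $\gamma$ with $\int h\,d\gamma>-\infty$, thus form a convex set disjoint from $\mathbb R_+^{n+1}$. Separation gives weights $\alpha_i\ge0$, summing to one, with $\int(h-\sum_i\alpha_ig_i)\,d\gamma\le0$ for all these $\gamma$. Taking point masses gives $\sum_i\alpha_ig_i\ge h$. $\square$

### 5.2 Proof of Theorem 3

We abbreviate $\gamma(F\times\Omega)$ to $\gamma(F)$ and use Lemma 1 throughout.

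*Part 1.* Suppose $F$ cannot be rationalized, and let $h=\mathbf 1_F-\theta$. Each set $\{h\ge c\}$ is a closed subset of $\{\theta\le1-c\}$, so it is compact. For obedient $\gamma$ we have $\int h\,d\gamma=-\int\theta\,d\gamma<0$. Lemma 5 gives the required inequality.

Conversely, suppose an obedient $\gamma$ has $\gamma(F)=q>0$. Choose increasing compact sets $K_n$ with $\sum_n\gamma(K_n^c)<q/2$. Then $\theta=q/2+\sum_n\mathbf 1_{K_n^c}$ is a tolerance with $\int\theta\,d\gamma<q$. The stated inequality would give $\lambda\int g_D\,d\gamma>0$, contradicting obedience.

*Part 2.* The set of obedient distributions is compact by Lemma 4. It is nonempty, since it contains the point mass at $(b,\omega)$ whenever $b$ maximizes $u(\cdot,\omega)$. So the upper semicontinuous function $\gamma(F)$ attains a maximum $P$ on it.

If $G(D)>0$, obedience gives $G(D)P-L(D)(1-P)\le0$. Hence $P\le L(D)/(L(D)+G(D))$.

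If $P<c<1$, apply Lemma 5 to $h=\mathbf 1_F-c$. This gives $D$ and $\lambda$ with $\lambda G(D)\ge1-c$ and $\lambda L(D)\le c$. Hence $G(D)>0$ and $L(D)/(L(D)+G(D))\le c$. $\square$

### 5.3 Discussion

Theorem 3 cannot be replaced by a statement about lists. Call a set of pairs *blocking* if every rule whose gain is nonnegative on it has zero gain on it. If a blocking set contains a pair $(a,\omega)$, then by induction no list dominates $a$. This remains true for infinite well-ordered lists.

In Example 2, the pairs $((0,2),2)$ and $((0,1),1)$ form a blocking set, by the argument in the introduction. The same failure can come from an infinite horizon alone.

**Example 3.** Let $\Omega=\{-1,1\}$, with exogenous information. The agent signs a contract $i\in\{0,1,2\}$ and then holds or expands. In each period $t\ge3$ she chooses whether to buy, $a_t\in\{0,1\}$. Payoffs are
$$\text{expand: }\ -2-4\omega+\mathbf 1_{i=2},\qquad\quad\text{hold: }\ \sum_{t\ge3}2^{-t}a_t(\omega-c_{it})-\omega\mathbf 1_{i=2},$$
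where $c_{0t}=c_{2t}=1/t$ and $c_{1t}=1/(2t)$. Let $F$ consist of the sequences that begin with (0, expand).

The set $F$ cannot be rationalized. Let $\gamma$ be obedient, let $E$ be the event that play begins with (0, hold), and let $\mu=\int_E\omega\,d\gamma$. Consider three deviations.

* Replacing contract 0 by contract 1 shows that the agent almost surely never buys on $E$.
* Buying in period $t$ on $E$ gains $2^{-t}(\mu-\gamma(E)/t)$. Since $t$ is arbitrary, $\mu\le0$.
* Replacing contract 0 by contract 2 gains $\gamma(F)-\mu$. Hence $\gamma(F)=0$.

Now let $b$ be the sequence (0, hold, never buy), and take any $a\in F$. The pairs $(b,1)$, $(b,-1)$ and $(a,-1)$ form a blocking set. Indeed, a sequence that expands or buys has a negative average payoff over the two states. So a rule that does not hurt at $(b,\pm1)$ can change only the contract in $b$. It cannot use contract 2, which hurts at $(b,1)$. Finally, at $\omega=-1$, nothing under contracts 0 and 1 beats $a$.

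## 6 Rationalizing distributions

dOL's Theorems 2 and 3 describe the distributions that can be rationalized in finite problems with exogenous information. They ask for counterparts when information depends on actions. The answer is that their inequalities remain exact once the rules are restricted by condition 2 of Definition 2.

We use the following consequence of the minimax theorem of Sion (1958). Let $\Gamma$ be a compact convex set of distributions, and let $\mathcal H$ be a convex set of bounded continuous functions. If each $\gamma\in\Gamma$ has $\int g\,d\gamma>0$ for some $g\in\mathcal H$, then a single $g\in\mathcal H$ works for all $\gamma\in\Gamma$.

**Theorem 4.** *Consider a continuous problem.*

1. *A distribution $\gamma$ on $A\times\Omega$ cannot be rationalized if and only if $\int g_D\,d\gamma>0$ for some rule $D$.*
2. *If $\Omega$ is compact, a distribution $\bar\gamma$ on $A$ cannot be rationalized if and only if some rule $D$ with continuous gain satisfies*
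$$\int\min_\omega g_D(b,\omega)\,d\bar\gamma(b)>0.$$

*Proof.* Part 1 is Lemma 1. For part 2, let $\Gamma$ be the set of distributions on $A\times\Omega$ with marginal $\bar\gamma$. It is convex, closed and tight, hence compact. By Lemmas 1 and 4, $\bar\gamma$ cannot be rationalized if and only if each $\gamma\in\Gamma$ gives some continuous gain a positive expectation. By the minimax theorem, this holds if and only if one continuous gain $g_D$ has $\min_{\gamma\in\Gamma}\int g_D\,d\gamma>0$. That minimum equals the displayed integral, since a minimizer of $g_D(b,\cdot)$ can be selected measurably in $b$. $\square$

For an illustration, let an agent decide whether to pay $c\in(0,1/2)$ for a test, and then guess a binary state for a prize of 1. With exogenous information, paying is truly dominated.

Suppose instead that the test is a research action, that everyone pays, and that a fraction $q$ guesses the first state. A rule that skips the test must commit to a guess. The two such pure rules give the values $c-q$ and $c-(1-q)$ in part 2, so the data are rejected unless $c\le q\le1-c$. Within that range, they are rationalized by the prior $q$ and a fully revealing test.

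## 7 Applications and connections to the literature

### 7.1 Risk aversion

dOL show, following Weinstein (2016) and Battigalli et al. (2016), that greater risk aversion enlarges the set of sequences that can be rationalized. Their argument carries over to lists, and hence to arbitrary states and action-dependent information.

**Corollary 1.** *In a finite tree, let $v=f\circ u$, with $f$ convex and strictly increasing. If $a$ cannot be rationalized under $u$, then it cannot be rationalized under $v$.*

*Proof.* By Jensen's inequality, the gain of $D$ under $v$ is at least $f(u+g_D)-f(u)$. So zero gains become nonnegative, and positive gains stay positive. A list that dominates $a$ under $u$ therefore dominates it under $v$. $\square$

### 7.2 Generic payoffs

Examples 1 and 3 rely on exact ties. When each period offers finitely many actions, this is unavoidable. Write $[h]$ for the set of sequences that begin with the finite history $h$.

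**Proposition 1.** *Let each $A_t$ be finite, $T\le\infty$, and $\Omega$ compact metric. The following holds for a residual set of continuous utilities, in the supremum norm. For every finite history $h$, the set $[h]$ cannot be rationalized if and only if one rule has nonnegative gain everywhere and positive gain on $[h]\times\Omega$.*

The proof, in Section 9.4, shows that for these utilities it is enough to test the actions in $h$ one period at a time.

In their discussion of Myerson's codomination, dOL suggest that a period-by-period test may be complete whenever no two sequences tie in any state. That notion of genericity is too weak. Suppose an agent can choose at once between the payoff vectors $(5,3)$ and $(3,5)$, or wait and then choose among $(4,2.4)$, $(2.4,4)$ and $(3.5,3.5)$. There are no ties. Waiting is optimal at even odds if the state is about to be revealed, and the safe option is the best continuation at even odds. Yet waiting and then playing safe is truly dominated, by the rule that replaces waiting with a coin flip between the immediate options.

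### 7.3 Other literature

The closest papers are dOL and Makris and Renou (2023). We take from dOL the question, the notion of a deviation rule, and the route through obedience and an exchange of quantifiers. Lemma 2 is a form of their finite duality. Makris and Renou prove a revelation principle for finite multistage games, and use it to characterize single sequences under action-dependent information by what they call sure dominance. The static case goes back to Wald and to Pearce (1984). Cheng and Börgers (2023) give a general treatment of static dominance, and Doval et al. (2024) study static action distributions with a given prior.

The iteration in Section 4.3 is a form of facial reduction, due to Borwein and Wolkowicz (1981). The idea of treating polyhedral faces separately is due to Lourenço, Muramatsu and Tsuchiya (2018). For a product of closed cones, they bound the number of steps by one plus the sum of the factors' "distances to polyhedrality". Our depth adapts that quantity to sets that need not be closed.

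Their worst-case examples, which extend one of Tunçel, come within one step of their bound for products of Lorentz and semidefinite cones. Section 9.1 uses a similar staircase, in which each step unlocks the next. It attains the bound exactly inside a decision problem, where all sequences share one state space and every deviation rule is available.

Lexicographic comparisons are applied to beliefs by Blume, Brandenburger and Dekel (1991); here they are applied to deviations. The passage from exact to approximate dominance parallels the passage from arbitrage to free lunches in Kreps (1981). Iterated elimination of states appears in the arbitrage theory of Burzoni, Frittelli and Maggis (2016), and Rahman (2024) uses limits of deviations to study incentive compatibility. The approximation in Lemma 4 is of a kind familiar from causal optimal transport.

## 8 Final remarks

What makes a single deviation rule sufficient in dOL's theorem is that the payoff set and the set of rules are both polytopes. When only the set of rules is a polytope, a finite list is sufficient, and its worst-case length is exactly $1+m\ell$. When the tree is infinite, lists of any length can fail, and the ratio of losses to gains takes their place.

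Two limits of the analysis remain. For infinite trees we assume bounded continuous payoffs, and we make no claim without that assumption. Also, without compactness, Theorem 3 requires a rule for every tolerance rather than one sequence of rules.

## 9 Appendix

### 9.1 Proof of Theorem 1, part 2

Information is exogenous throughout. For $\ell=0$, take one state and a strictly inferior first action. Assume from now on that $\ell\ge1$.

**The case $m\ge2$.** Let $k=1+m\ell$.

*States.* For $b=1,\dots,m$, define affine coordinates $y^b$ on $\mathbb R^{\ell+1}$ by
$$y_1^b=\omega_1-2b\omega_2+b^2,\qquad y_2^b=\omega_2-b,\qquad y_j^b=\omega_j\quad(j\ge3).$$
For $1\le j\le\ell$ and $0\le s\le1/4$, let $\omega^{b,j}(s)$ be the point with $y_j^b=s^2$, $y_{j+1}^b=-s$, and all other $y^b$-coordinates zero. Let $\Omega$ be the union of these $m\ell$ arcs, which is compact. The arcs with index $b$ all start at the *corner* $\omega^b=(b^2,b,0,\dots,0)$.

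We have the identity
$$y_1^c=y_1^b+2(b-c)y_2^b+(b-c)^2.$$
On arcs with index $b$, $y_1^b\ge0$ and $|y_2^b|\le1/4$, so $y_1^c>0$ for every $c\ne b$. Thus, for every $c$ and every state, the first nonzero coordinate of $y^c$, if any, is positive.

*Payoffs.* Let $A_1=\{0,\dots,k\}$, $A_2=\{1,\dots,m\}$, and
$$u((i,b),\omega)=-2y_1^b(\omega)+f_{i,b}(\omega),$$
where
$$f_{i,b}=\begin{cases}y_j^b&\text{if }i=(b-1)\ell+j\text{ with }1\le j\le\ell+1,\\ 1&\text{if }(i,b)=(k,1),\\ 0&\text{otherwise.}\end{cases}$$
The first two cases do not overlap, because $m\ge2$. The payoff set is compact and has dimension at most $\ell+1$, so its depth is at most $\ell$.

Let $a=(0,1)$. Let $D_i$ replace the first action $0$ by $i$ and change nothing else. Its gain on $(0,b)$ is $f_{i,b}$. Hence $(D_1,\dots,D_k)$ dominates $a$, and $a$ cannot be rationalized.

*No shorter list works.* Let $\Gamma_0$ be the set of the pairs $((0,b),\omega^b)$. For $i=(b-1)\ell+j$ with $1\le j\le\ell$, let $\Gamma_i$ be the set of the pairs $((0,b),\omega^{b,j}(s))$ with $s>0$. This defines $\Gamma_1,\dots,\Gamma_{k-1}$.

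**Claim.** *Let $1\le n\le k-1$. If a rule has nonnegative gain on $\Gamma_0\cup\bigcup_{i\ge n}\Gamma_i$, then it has zero gain on $\Gamma_0\cup\bigcup_{i>n}\Gamma_i$.*

*Proof.* Let $\lambda_i$ be the probability that the rule replaces the first action $0$ by $i$. This does not depend on the second action.

At the corner $\omega^b$, every sequence $(i,c)$ with $c\ne b$ has a negative payoff. Indeed, $y_1^c=(b-c)^2$ there, while
$$f_{i,c}\in\{(b-c)^2,\ b-c,\ 0,\ 1\}$$
is at most $(b-c)^2$. Every sequence $(i,b)$ pays zero at $\omega^b$, except $(k,1)$ when $b=1$.

Nonnegative gain at the corner $\omega^m$ therefore forces the rule to keep the second action of $(0,m)$. Its gain on $\Gamma_{k-1}$ is then $\lambda_{k-1}s^2-\lambda_ks$. Letting $s\to0$ gives $\lambda_k=0$.

Now the same reasoning applies at every corner. The rule keeps the second action of every $(0,b)$, and it has zero gain on $\Gamma_0$. Its gain on $\Gamma_i$ is $\lambda_is^2-\lambda_{i+1}s$. Letting $s\to0$ gives $\lambda_{i+1}=0$ for all $i\ge n$. So the gain vanishes on $\Gamma_i$ for $i>n$. $\square$

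Take any list that dominates $a$. By the claim and induction, for $n\le k-1$ its first $n$ rules have zero gain on $\Gamma_0\cup\bigcup_{i>n}\Gamma_i$. Since $(a,\omega^1)\in\Gamma_0$, the list has at least $k$ rules. Part 1 then implies that the depth is exactly $\ell$.

**The case $m=1$.** Let $\Omega\subset\mathbb R^{\ell+1}$ consist of the point $\omega^*=(0,\dots,0,1)$ and all points for which $(\omega_1,\dots,\omega_\ell)$ is nonzero with a positive first nonzero entry. This set is convex. Let $T=1$ and $A=\{0,\dots,\ell+1\}$, with $u(0,\omega)=0$ and $u(i,\omega)=\omega_i$.

Put $\Omega_j=\Omega\cap\{\omega_1=\dots=\omega_j=0\}$, so that $\Omega_0=\Omega$ and $\Omega_\ell=\{\omega^*\}$. For $j<\ell$, the closure of $\Omega_j$ is the half-space $\omega_{j+1}\ge0$ of its span. So an affine function that is nonnegative on $\Omega_j$ equals $\alpha\omega_{j+1}+\beta$ there, with $\alpha,\beta\ge0$. It follows that the depth is $\ell$.

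The rules that replace $0$ by $1,\dots,\ell+1$, in this order, dominate $0$. On the other hand, any gain on action $0$ is linear in $\omega$. If it is nonnegative on $\Omega_j$ with $j<\ell$, it therefore vanishes on $\Omega_{j+1}$. So the first $\ell$ rules of any dominating list have zero gain at $(0,\omega^*)$. $\square$

### 9.2 Completing the proof of Theorem 2

We use the theorem of Mirkil (1957): *a closed convex cone in a finite-dimensional space is polyhedral if its image under every linear map into $\mathbb R^2$ is closed.*

Suppose $\operatorname{conv}\Omega$ is not a polytope. Identify $\omega$ with $(1,\omega)\in\mathbb R^{n+1}$, so that linear functions on $\mathbb R^{n+1}$ are affine in the state. The convex cone $K$ generated by $\Omega$ is not polyhedral.

*Step 1. There are linear functions $f_1,f_2$ such that*

* *(a) $f_1\ge0$ on $K$, and $f_2\ge0$ on $K\cap\{f_1=0\}$;*
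* *(b) for every $j\ge1$, the function $jf_1+f_2$ is negative somewhere on $\Omega$.*

Suppose first that the closure $\bar K$ is not polyhedral. By Mirkil's theorem, some linear image of $\bar K$ in the plane is a convex cone that omits one of its boundary points. Choose coordinates $(f_1,f_2)$ so that this point is $(0,-1)$ and the image lies in $\{f_1\ge0\}$. Then (a) holds. Since $(0,-1)$ is a limit of images of points of $K$, the function $jf_1+f_2$ is negative somewhere on $K$. It is then negative at some generator of $K$, which gives (b).

Suppose instead that $\bar K$ is polyhedral, so that $K\ne\bar K$. There is a face $E$ of $\bar K$ in which $K\cap E$ is not dense. Otherwise, by convexity, $K$ would contain the relative interior of every face, and so equal $\bar K$. Choose $f_1\ge0$ on $\bar K$ with zero set $E$. By separation, choose $f_2$ nonnegative on $K\cap E$ and negative at some point of $E$. Then (a) holds, and (b) follows as before.

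*Step 2. The decision problem.* Choose states $\omega^j$ with $jf_1(\omega^j)+f_2(\omega^j)<0$. By (a),
$$f_2(\omega^j)<0<f_1(\omega^j).$$
Along a subsequence, $\omega^j/\|\omega^j\|$ converges to a unit vector $v$, and $f_1(v)=0$. Since $f_1(\omega^1)>0$, the vectors $v$ and $\omega^1$ are linearly independent. Let $v_0$ be the first coordinate of $v$, and choose a linear function $\varphi$ with
$$\varphi(\omega^1)=f_1(\omega^1),\qquad\varphi(v)+v_0<f_2(v).$$
Then $\varphi(\omega^j)+1<f_2(\omega^j)$ for all large $j$ in the subsequence.

Let $A_1=\{0,1,2\}$, $A_2=\{1,2\}$ and $f_0=0$, and set
$$u((i,1),\omega)=\varphi(\omega)+\mathbf 1_{i=2},\qquad u((i,2),\omega)=f_i(\omega).$$
Consider the two rules that replace the first action $0$ by $1$ and by $2$, changing nothing else. Their gains are $(f_1,f_2)$ on the sequence $(0,2)$, and $0$ and $1$ on the sequence $(0,1)$. By (a), they dominate $(0,1)$, which therefore cannot be rationalized.

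*Step 3. One rule is not enough.* Let $D$ have nonnegative gain everywhere, and let it replace the first action $0$ by $i$ with probability $\lambda_i$. For large $j$ in the subsequence, second action 2 is better than second action 1 at $\omega^j$, whatever the first action. So
$$0\le g_D((0,2),\omega^j)\le\lambda_1f_1(\omega^j)+\lambda_2f_2(\omega^j)\le(\lambda_1-j\lambda_2)f_1(\omega^j).$$
Hence $\lambda_2=0$. At $\omega^1$, no sequence with first action 0 or 1 pays more than $(0,1)$. So $D$ does not dominate $(0,1)$. $\square$

### 9.3 Proof of Lemma 4

Let $I_t$ be the disjoint union of $Q_t$ and $\prod_{\tau\ge t}A_\tau$. This is a Polish space, and we call its elements *instructions*. Given $b\in A$ and $\iota\in\prod_tI_t$, define $\Phi(b,\iota)\in A$ as follows. Play $(r(b_t),\iota_t)$ as long as $\iota_t\in Q_t$. At the first $t$ for which $\iota_t$ is a continuation plan, follow that plan to the end. The map $\Phi$ is continuous.

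Any Borel maps $\iota_t(b^t)$ define a pure rule $b\mapsto\Phi\big(b,(\iota_t(b^t))_t\big)$. Conversely, every pure rule $d$ has this form. If $d_t(b)$ and $b_t$ have the same research component, let $\iota_t$ be the $Q_t$-component of $d_t(b)$. Otherwise, let $\iota_t$ be the part of $d(b)$ from period $t$ on, which depends only on $b^t$.

Take a pure rule with positive expected gain under $\gamma$, with instructions $\iota_t$. Fix a dense sequence in each $I_t$. For $t\le n$, let $\iota_t^n$ be the nearest to $\iota_t$ among the first $n$ points of the sequence, breaking ties by index. For $t>n$, let $\iota^n_t$ be the first point. Then $\iota_t^n\to\iota_t$ pointwise for each $t$. By bounded convergence, the rule defined by $\iota^n$ has positive expected gain for some $n$. Fix this $n$.

Let $\varepsilon>0$. For $t\le n$, Lusin's theorem gives a closed set of histories $b^t$, of probability at least $1-\varepsilon$, on which $\iota_t^n$ is continuous. Its level sets there are finitely many disjoint closed sets. By Urysohn's lemma, there is a continuous map $\phi_t$ from histories to lotteries over the range of $\iota_t^n$ that equals the point mass at $\iota_t^n$ on these sets.

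Draw the instructions for $t\le n$ independently from the lotteries $\phi_t(b^t)$, using uniform random numbers fixed in advance, and keep the later instructions constant. This defines a deviation rule. Its gain is a finite sum of products of continuous functions. It agrees with the gain of the rule defined by $\iota^n$ outside a set of probability at most $n\varepsilon$, and both gains are bounded by $2\|u\|_\infty$. For small $\varepsilon$, its expected gain is therefore positive. $\square$

### 9.4 Proof of Proposition 1

Since the $A_t$ are finite, every pure rule has a continuous gain. Let $h=a^t$ be a history with $|A_t|\ge2$. Let $\mathcal D_h$ be the set of pure rules that are the identity outside $[h]$ and that, on $[h]$, keep the first $t-1$ actions and change the $t$th. Define
$$v_h(u)=\min_{\gamma\in\Delta([h]\times\Omega)}\ \sup_{d\in\mathcal D_h}\int g_d\,d\gamma.$$
The function $v_h$ is Lipschitz in $u$, and adding $\kappa\mathbf 1_{[h]}$ to $u$ lowers it by exactly $\kappa$. So $\{u:v_h(u)\ne0\}$ is open and dense. Fix $u$ in the intersection of these countably many sets.

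By Lemma 1, a rule as in the proposition prevents rationalization. For the converse, fix any history $h=a^t$.

Suppose $v_{a^\tau}>0$ for some $\tau\le t$. By the minimax theorem, a mixture of rules in $\mathcal D_{a^\tau}$ has positive gain on $[a^\tau]\times\Omega$ and zero gain elsewhere. This is the required rule.

Otherwise, there is $\eta>0$ with $v_{a^\tau}\le-\eta$ for every $\tau\le t$ with $|A_\tau|\ge2$. We show that $[h]$ can be rationalized. Let $\gamma_\tau$ attain the minimum defining $v_{a^\tau}$. If $|A_\tau|=1$, let $\gamma_\tau$ be any distribution on $[a^\tau]\times\Omega$.

Draw $k\in\{1,\dots,t\}$ with probability proportional to $\varepsilon^k$, and then draw $(b,\omega)$ from $\gamma_k$. Use the information structure from Lemma 1, but accompany the recommendation $b_\tau$ with the number $\min\{k,\tau\}$. An optimal pure strategy exists, because pure strategies form a compact set on which expected utility is continuous.

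We claim that, for small $\varepsilon$, this strategy plays $a^\tau$ whenever $k\ge\tau$. Suppose the claim holds up to $\tau-1$. Then the agent sees one and the same signal history through period $\tau$ on the event $k\ge\tau$, and she sees it only on that event. If she does not play $a_\tau$ there, let her instead follow the recommendations from that history on.

Conditional on $k=\tau$, her original strategy acts as a rule in $\mathcal D_{a^\tau}$, so the change gains at least $\eta$. Conditional on $k>\tau$, it loses at most $2\|u\|_\infty$. The second event is at most $\varepsilon/(1-\varepsilon)$ times as likely as the first. For small $\varepsilon$ the change is profitable, a contradiction.

Hence $h$ is played whenever $k=t$, which has positive probability. $\square$
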